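\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[utf8]{inputenc}
\usepackage[left=2.75cm,right=2.75cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Q}[theorem]{Question}

\newcommand{\Line}[1]{\overline{#1}}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\eps}{\varepsilon}

\title{Minimally uninscribable order types\\ with three interior points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An order type is \textit{inscribable} if it has a realization whose extreme points are concyclic. Dobbins and Lee proved that infinitely many order types are \textit{minimally uninscribable}. We give a short elementary proof, in which uninscribability and minimality both follow from one formula for crossing chords. Our examples are simple and have only three interior points each, which answers a question of Dobbins and Lee.
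\end{abstract}

\section{Introduction}

The \df{orientation} of a triple $(p,q,r)$ of points in the plane is positive, negative, or zero according as $r$ is left of, right of, or on the line directed from $p$ to $q$. Two finite planar sets, or configurations, have the same \df{order type} if some bijection between them preserves all orientations, and each is then a \df{realization} of the other. A configuration without collinear triples is \df{simple}. The vertices of its convex hull are its \df{extreme} points, and the rest are its \df{interior} points; this division depends only on the order type. A configuration is \df{inscribable} if some realization has all its extreme points on one circle, and \df{uninscribable} otherwise.

For polytopes, obstructions to inscribability go back to Steinitz \cite{steinitz}; see \cite{padrol_ziegler} for a survey. The notion for order types is due to Dobbins and Lee \cite{dobbins_lee}, who obtained a first obstruction from Pascal's theorem and then showed that no finite list of obstructions suffices. Following them, we call a configuration $P$ \df{minimally uninscribable} if it is uninscribable, but every proper subset $P'\subsetneq P$ has a realization in the unit disk that places on the unit circle all points of $P'$ that are extreme in $P$.

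\begin{theorem}[Dobbins and Lee {\cite[Theorem 1.4]{dobbins_lee}}]\label{theorem_DL}
The number of minimally uninscribable order types is infinite.
\end{theorem}

Their examples consist of three interlaced $n$-gons and $n$ interior points. They prove uninscribability by studying the fixed points of a composition of M\"obius transformations, together with a visibility argument. For minimality they build new realizations for the different kinds of deleted point, and the orientations in these must then be checked. They also ask whether the number of minimally uninscribable order types becomes finite when there are exactly three interior points \cite[Section 4.2]{dobbins_lee}. We prove Theorem \ref{theorem_DL} with a different family, which shows that the answer is no.

\begin{theorem}\label{theorem_main}
For every $k\geq 2$ there is a simple minimally uninscribable order type with $4k+6$ extreme points and exactly $3$ interior points.
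\end{theorem}

The number 3 is best possible, as simple order types with fewer interior points are inscribable \cite[Theorem 1.2]{dobbins_lee}.

Our examples are small perturbations of an inscribed polygon that zigzags across a diameter. If the perturbed configuration could be inscribed, certain numbers $\Delta_i$, one for each side, would all be positive. This is impossible because their sum is zero. On the other hand, sliding the vertices along the circle makes all but any chosen one of them positive, and this gives minimality.

The incidence theorem behind the construction is M\"obius's extension of Pascal's theorem to $(4m+2)$-gons \cite{moebius}: if all but one of the pairs of opposite sides of such a polygon inscribed in a conic meet on a given line, then so does the last pair. Perturbing an incidence theorem to get an obstruction is an old idea. Ringel did this with Pappus's theorem \cite{ringel}, the non-Pascal configuration of \cite{dobbins_lee} does it with Pascal's theorem, and Bokowski and Sturmfels gave an infinite family of minimal obstructions to realizability in the same spirit \cite{bokowski_sturmfels}. The chord formula in Lemma \ref{lemma_chord} is classical. Our proof is self-contained and uses none of the results cited above.

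\medskip

Section \ref{section_construction} contains the proof of Theorem \ref{theorem_main}, and shows that none of our examples contains another. Section \ref{section_concluding} has a remark on the construction and a question.

Throughout, $\Line{pq}$ is the line directed from $p$ to $q$, and $[p,q]$ is the segment with these endpoints.

\section{The obstructions}\label{section_construction}

We construct configurations $P_k$ and prove Theorem \ref{theorem_main} in Subsection \ref{subsection_family}. We compare them under containment in Subsection \ref{subsection_containment}.

\subsection{An infinite family of perturbed zigzags}\label{subsection_family}

Let $[u,v]$ be a horizontal chord of a circle, with left endpoint $u$. For $p\neq u,v$ put
\[
\lambda(p)=\log_2\frac{|p-u|}{|p-v|}.
\]

\begin{lemma}\label{lemma_chord}
Let $x$ and $y$ be points of the circle, with $x$ above and $y$ below the chord, and let $d\in[u,v]\setminus\{u,v\}$. Then the orientation of $(x,y,d)$ is the sign of $\lambda(d)-\lambda(x)-\lambda(y)$.
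\end{lemma}

\begin{proof}
Let $p=[x,y]\cap[u,v]$. The triangles $xuy$ and $xvy$ share the side $[x,y]$, and their angles at $u$ and $v$ are supplementary, so have equal sines. Hence
\[
\frac{|p-u|}{|p-v|}=\frac{\operatorname{area}(xuy)}{\operatorname{area}(xvy)}=\frac{|x-u|\,|y-u|}{|x-v|\,|y-v|},
\]
that is, $\lambda(p)=\lambda(x)+\lambda(y)$. Now $\lambda$ increases strictly along the chord from $u$ to $v$, and $d$ is left of the downward line $\Line{xy}$ exactly when it is between $p$ and $v$.
\end{proof}

We now define $P_k$. Fix $k\geq2$, let $n=2k+3$, and let $(s_i)$ be the sequence of period $n$ given by
\[
s_i=(-1)^i(i-k)\quad\text{for }0\leq i\leq 2k,\qquad s_{2k+1}=\tfrac12-k,\qquad s_{2k+2}=\tfrac12+k .
\]
For $k=2$, one period reads $-2,\,1,\,0,\,-1,\,2,\,-\frac32,\,\frac52$. A period consists of the integers from $-k$ to $k$, each once, followed by two half-integers. The sequence is chosen so that
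\begin{equation}\label{eq_sums}
s_i+s_j\in\{-1,\tfrac12,1\}\quad\Longleftrightarrow\quad j\equiv i\pm1 \pmod n .
\end{equation}
Indeed, let $0\leq i,j<n$. If both terms are integers, their sum is even when $i-j$ is even and equals $\pm(i-j)$ when $i-j$ is odd. If just one is an integer, the sum must be $\frac12$, which happens exactly for $s_{2k}+s_{2k+1}$ and $s_{2k+2}+s_0$. If neither is, the sum is $1$ when $i\neq j$ and $1\pm2k$ when $i=j$.

Take the unit circle, with $u=(-1,0)$ and $v=(1,0)$. Then $\lambda$ maps the open diameter and each of the two open semicircles homeomorphically onto $\mathbb{R}$, and $\lambda(p)$ has the sign of the first coordinate of $p$. Let $Z_k$ consist of the following points; see Figure \ref{figure_zigzag}.
\begin{itemize}
\item The points $a,b,c$ of the diameter with $\lambda(a)=-1$, $\lambda(b)=1$, and $\lambda(c)=\frac12$.
\item For each $i$ modulo $2n$, the point $z_i$ of the circle with $\lambda(z_i)=s_i$ that lies above the diameter if $i$ is even, and below it if $i$ is odd.
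\end{itemize}
As $n$ is odd, $z_{i+n}$ is the mirror image of $z_i$, and the $2n$ points $z_i$ are distinct. Let $d_i$ denote the one of $a,b,c$ with $\lambda(d_i)=s_i+s_{i+1}$, so that $d_{i+n}=d_i$, and let
\[
T_i=(z_i,z_{i+1},d_i).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4]
\draw[gray] (0,0) circle (1);
\draw[gray,dashed] (-1,0) node[left,black] {$u$} -- (1,0) node[right,black] {$v$};
\foreach \i/\t in {0/151.93,1/-53.13,2/90,3/-126.87,4/28.07,5/-141.06,6/20.05,7/-151.93,8/53.13,9/-90,10/126.87,11/-28.07,12/141.06,13/-20.05}{
  \coordinate (z\i) at (\t:1);
  \fill (z\i) circle (0.013);
  \node at (\t:1.1) {$z_{\i}$};
}
\draw (z0)--(z1)--(z2)--(z3)--(z4) (z5)--(z6)
      (z7)--(z8)--(z9)--(z10)--(z11) (z12)--(z13);
\draw[blue,thick] (z4)--(z5) (z6)--(z7) (z11)--(z12) (z13)--(z0);
\fill (-0.3333,0) circle (0.016);
\fill (0.3333,0) circle (0.016);
\fill (0.1716,0) circle (0.016);
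\node[fill=white,inner sep=1pt] at (-0.43,0) {$a$};
\node at (0.335,0.15) {$b$};
\node at (0.17,0.08) {$c$};
\end{tikzpicture}
\caption{The configuration $Z_2$. The four sides through $c$ are drawn thick.}
\label{figure_zigzag}
\end{figure}

Up to order, the collinear triples of $Z_k$ are exactly $(a,b,c)$ and the $T_i$. To see this, note that any collinear triple other than $(a,b,c)$ must consist of one of $a,b,c$ and two points $z_i,z_j$ on opposite sides of the diameter. Then $j-i$ is odd, so Lemma \ref{lemma_chord} and \eqref{eq_sums} give $j\equiv i\pm1\pmod{2n}$. Conversely, each $T_i$ is collinear by Lemma \ref{lemma_chord}. Each of $a,b,c$ occurs as some $d_i$, and so is the crossing point of two chords $[z_i,z_{i+1}]$ and $[z_{i+n},z_{i+n+1}]$. In particular, it lies in the interior of the convex hull of $Z_k$.

We obtain $P_k$ from $Z_k$ in two steps. First, translate every line $\Line{z_iz_{i+1}}$ slightly to its right, and move each $z_i$ to the new intersection of the two lines that met there. This makes every $T_i$ positive. Second, raise $c$ by a much smaller amount. Small motions preserve nonzero orientations, so the order type of $P_k$ is as follows:
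\begin{quote}
\emph{The triples $T_i$ and $(a,b,c)$ are positive, and every triple that is not collinear in $Z_k$ keeps its orientation.}
\end{quote}
Thus $P_k$ is simple, its extreme points are the $2n=4k+6$ points $z_i$, and its interior points are $a,b,c$.

The next two lemmas rest on the same observation. Suppose that the $z_i$ lie on a circle, above a horizontal chord $[u,v]$ for even $i$ and below it for odd $i$, and that the $d_i$ lie inside this chord. By Lemma \ref{lemma_chord}, the orientation of $T_i$ is then the sign of
\begin{equation}\label{eq_delta}
\Delta_i=(-1)^i\bigl(\lambda(d_i)-\lambda(z_i)-\lambda(z_{i+1})\bigr).
\end{equation}

\begin{lemma}\label{lemma_uninscribable}
The configuration $P_k$ is not inscribable.
\end{lemma}

\begin{proof}
Suppose that some realization has all $z_i$ on a circle. Rotate it so that $\Line{ab}$ is horizontal and points to the right. This line cuts out a chord $[u,v]$, with $c$ and the $z_i$ of even index above it, and the $z_i$ of odd index below it.

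We first move $c$ back to the chord. Let $w$ be the point among the $z_i$ whose position in $Z_k$ is $(0,-1)$. If $d_i=c$, then $(s_i,s_{i+1})$ is $(k,\frac12-k)$ or $(\frac12+k,-k)$. So in $Z_k$ the line $\Line{z_iz_{i+1}}$ runs from the right half of the circle to the left half, and has $w$ strictly on its left. In our realization, therefore, both $c$ and $w$ are strictly left of $\Line{z_iz_{i+1}}$, and hence so is the point $[c,w]\cap[u,v]$. Replace $c$ by this point.

Now all the $d_i$ lie inside the chord and all the $T_i$ are positive, so every $\Delta_i$ is positive. But
\[
\Delta_1+\Delta_2+\dots+\Delta_{2n}=0,
\]
because $\lambda(z_i)$ cancels between $\Delta_{i-1}$ and $\Delta_i$, and, $n$ being odd, $\lambda(d_i)=\lambda(d_{i+n})$ cancels between $\Delta_i$ and $\Delta_{i+n}$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemma_all_but_one}
For every $j$, the points of $P_k$ can be placed in the unit disk, with all $z_i$ on the unit circle, so that every triple except possibly $T_j$ has the same orientation as in $P_k$.
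\end{lemma}

\begin{proof}
Start from $Z_k$, and slide the $z_i$ along the circle so that
\[
\lambda(z_i)=s_i+(-1)^i\, i\,\eps\qquad\text{for } j<i\leq j+2n,
\]
where $\eps>0$ is small enough to preserve all nonzero orientations. For $j<i<j+2n$, formula \eqref{eq_delta} gives $\Delta_i=-i\eps+(i+1)\eps=\eps$. So every $T_i$ other than $T_j$ is positive. Finally, raise $c$ by a much smaller amount to make $(a,b,c)$ positive.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem_main} and \ref{theorem_DL}]
By Lemma \ref{lemma_uninscribable}, $P_k$ is uninscribable. Every point of $P_k$ belongs to some $T_j$, so a proper subset $P'$ of $P_k$ omits a point of some $T_j$. The placement of Lemma \ref{lemma_all_but_one} then restricts to a realization of $P'$ in the unit disk with all the remaining $z_i$ on the unit circle. Hence $P_k$ is minimally uninscribable. The $P_k$ have different sizes, so they give infinitely many order types.
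\end{proof}

\subsection{Incomparability under containment}\label{subsection_containment}

Dobbins and Lee show by a separate geometric argument that no member of their family contains another \cite[Section 2.2]{dobbins_lee}. For our family this follows from minimality, because the number of interior points is fixed.

\begin{corollary}
If $2\leq k<m$, then no subset of $P_m$ has the order type of $P_k$.
\end{corollary}

\begin{proof}
Suppose that $P'$ is such a subset. Its three interior points are also interior in $P_m$, so they are all the interior points of $P_m$. Hence every extreme point of $P'$ is extreme in $P_m$. As $P'\neq P_m$, the minimality of $P_m$ makes $P'$ inscribable, contrary to Lemma \ref{lemma_uninscribable}.
\end{proof}

\section{Concluding remarks}\label{section_concluding}

\subsection{A shorter route without simplicity}

The particular sequence $(s_i)$ and the raising of $c$ are needed only to get simple examples with three interior points. For Theorem \ref{theorem_DL} alone, take any odd $n\geq3$ and $s_i=2^i$ for $0\leq i<n$, and use $n$ points $d_i$ on the diameter with $\lambda(d_i)=s_i+s_{i+1}$. By uniqueness of binary expansions, the $T_i$ are again the only collinear triples not contained in the diameter. Perform only the first step of the perturbation. The $d_i$ are then collinear in every realization, and the proofs of Lemmas \ref{lemma_uninscribable} and \ref{lemma_all_but_one} apply with the sentences about $c$ and $w$ deleted.

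\subsection{Recognizing inscribable order types}

By Theorem \ref{theorem_main}, three interior points are already enough to rule out a finite list of obstructions. Our obstructions, however, are only cycles of strict linear inequalities, and such cycles are easy to detect. This suggests the following problem.

\begin{Q}
Is there a polynomial-time algorithm that decides whether a simple order type with three interior points is inscribable?
\end{Q}

\end{document}
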